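\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}

\title[Convergence of coordinate ascent variational inference]{Convergence and non-convergence of coordinate ascent variational inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the iterates of coordinate ascent variational inference converge in total variation, from every starting point of finite free energy and for cyclic as well as random scans, under a moment condition on the log-likelihood. Neither log-concavity, nor smoothness, nor weak dependence is required. The speed is at least polynomial, and it is linear for generic targets. The result covers bounded potentials on arbitrary measurable spaces, coercive polynomial potentials, and standard Bayesian models, including neural networks. Some condition is necessary: we construct a bounded likelihood for which the iterates do not converge.

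\vspace{.1cm}
\noindent
{\bf Keywords.} Mean field variational inference $\cdot$ coordinate ascent $\cdot$ Kullback--Leibler divergence $\cdot$ \L ojasiewicz inequality $\cdot$ angle condition $\cdot$ random scan

\vspace{.1cm}
\noindent
{\bf AMS Classification} 62F15 $\cdot$ 65K10 $\cdot$ 90C26 $\cdot$ 26D10
\end{abstract}

\maketitle

\section{Introduction}
Let $(X_i,\lambda_i)$, $i=1,\dots,n$, be probability spaces with product $(X,\lambda)$, and let $W:X\to[0,\infty)$ be measurable. We consider the {\it target} $\Pi=Z^{-1}e^{-W}\lambda$, where $Z$ is the normalizing constant. One may think of $\lambda$ as a prior and of $e^{-W}$ as a bounded likelihood. Mean field variational inference approximates $\Pi$ by a product measure. It minimizes the {\it free energy}
\begin{equation}\label{F}
F(p)=\sum_{i=1}^n\int p_i\log p_i\,d\lambda_i+\int W\,p_1\cdots p_n\,d\lambda
=K(p_1\cdots p_n\lambda\,\|\,\Pi)-\log Z
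\end{equation}
over tuples $p=(p_1,\dots,p_n)$ of probability densities, where $K$ is the Kullback--Leibler divergence. The standard method is {\it coordinate ascent variational inference} (CAVI) \cite{BKM}. A step at block $i$ keeps the other factors and replaces $p_i$ by
\begin{equation}\label{step}
p_i^+\propto e^{-u_i(p)},\qquad u_i(p)(x_i)=\int W(x)\prod_{j\ne i}p_j(x_j)\,d\lambda_{-i},
\end{equation}
where $\lambda_{-i}=\bigotimes_{j\neq i}\lambda_j$. A {\it scan} is a sequence of blocks $i_1,i_2,\dots$. Given $p^0$ with $F(p^0)<\infty$, the associated {\it CAVI sequence} obtains $p^k$ from $p^{k-1}$ by a step at $i_k$. The values $F(p^k)$ decrease, hence converge. We ask whether the $p^k$ converge.

This is often taken for granted, but proofs are available only in special situations. Particular models are treated in \cite{WT,ZZ,PPB,Pati}. For log-concave targets, convergence is due to Arnese and Lacker \cite{AL}, and for random scans to Lavenant and Zanella \cite{LZ}. Without log-concavity, Bhattacharya, Pati and Yang \cite{BPY} obtain contraction from a bound on the correlation between the blocks. Most recently, Caprio, Corenflos and Power \cite{CCP} obtain it from functional inequalities at a fixed point and smoothness conditions. These results come with explicit rates, which ours do not, but they concern regimes of convexity or contraction. In finite dimensions the Kurdyka--\L ojasiewicz inequality applies to block descent \cite{XY}, and it was used in \cite{BHFF} for a proximal variant of (\ref{step}) with discrete variables. To our knowledge, convergence of CAVI on general spaces has remained open even for bounded $W$.

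We show that the answer is positive under a mild condition and negative in general. The condition, called {\it admissibility}, asks that $W\in L^2(\lambda)$ and that for every $i$
\begin{equation}\label{adm}
\|W(x_i,\cdot)\|_{L^2(\lambda_{-i})}\le C\,\|W(x_i,\cdot)\|_{L^1(\lambda_{-i})}+a_i(x_i)\quad\mbox{a.e.},
\end{equation}
where $a_i\ge0$ has a finite exponential moment under $\lambda_i$. It puts no restriction on the strength of the interaction or the number of fixed points. For admissible $W$, every cyclic CAVI sequence converges to a fixed point, and so does almost every randomly scanned one (Theorem \ref{main}). The speed is $O(k^{-\rho})$ for some $\rho>0$, and it is linear after a generic perturbation of the target (Theorem \ref{generic}). In the opposite direction, there is a $W\geq0$, lying in $L^q(\lambda)$ for all $q<2$, for which a cyclic CAVI sequence does not converge even weakly (Theorem \ref{counter}).

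Our plan follows Noll's analysis of alternating Bregman projections and the EM algorithm \cite{Noll}. There convergence is derived from a {\it three-point inequality} and an {\it angle condition}, which is a geometric consequence of the Kurdyka--\L ojasiewicz inequality. Legendre duality and interiority of the accumulation points are the supporting tools. A CAVI step is a Bregman projection of $\Pi$ onto a convex set, so the three-point inequality is available. The angle condition is the difficulty, because $F$ is defined on an infinite dimensional set and o-minimality does not apply. We pass to dual variables, in which $F$ is analytic near interior points, and reduce to finite dimension by Simon's method \cite{Simon,Chill}. That method was applied to entropies with a quadratic non-local interaction on a bounded domain in \cite{FIP,GG}. Here the interaction is multilinear, unbounded, and only measurable.

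Section \ref{s_prep} collects the tools. The angle condition is proved in Section \ref{s_angle}, convergence in Section \ref{s_conv}, and rates in Section \ref{s_speed}. Section \ref{s_suff} derives interiority from (\ref{adm}). Section \ref{s_bayes} contains applications, and Section \ref{s_ex} the negative results.

\section{Preparation}\label{s_prep}
The letter $C$ denotes constants which may change from line to line. From Section \ref{s_dual} to the end of Section \ref{s_bayes} we assume $W\in L^2(\lambda)$.

\subsection{Well-posedness and three-point identity}
For a function $v$ on $X_i$ put
$$
Z_i(v)=\int e^{-v}d\lambda_i,\qquad P_i(v)=e^{-v}/Z_i(v).
$$
Suppose $F(p)<\infty$. All terms of the first expression in (\ref{F}) are non-negative, so $\int u_i(p)p_i\,d\lambda_i<\infty$ and $0<Z_i(u_i(p))\le1$. Hence $p_i^+=P_i(u_i(p))$ is defined, and every density $q$ on $X_i$ satisfies
\begin{equation}\label{gibbs}
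F(q,p_{-i})=K(q\,\|\,p_i^+)-\log Z_i(u_i(p))+\sum_{j\ne i}\int p_j\log p_j\,d\lambda_j .
\end{equation}
Thus $p_i^+$ is the unique minimizer over the $i$-th factor. In particular the CAVI measures depend on $\Pi$ only, and we are free to choose the reference measure $\lambda$. Taking $q=p_i$ and $q=p_i^+$ gives the {\it three-point identity}, an instance of the Pythagorean identity of \cite{Cs},
\begin{equation}\label{three}
F(p)=F(p^+)+K(p_i\,\|\,p_i^+).
\end{equation}
The choice $q=p_i^+$ also gives $Z_i(u_i(p))\ge e^{-F(p^+)}$. So along a CAVI sequence every updated factor satisfies
\begin{equation}\label{M}
p_i^k\le M:=e^{F(p^0)} .
\end{equation}
We write $F^*=\lim_k F(p^k)$. A {\it fixed point} is a tuple of finite free energy which none of the $n$ steps changes. Its factors are bounded by (\ref{M}).

\subsection{Scans}
Put $t_0=0$, and let $t_m$ be the first time at which every block has been visited after time $t_{m-1}$. The steps $t_{m-1}<k\le t_m$ form the $m$-th {\it sweep}. Its length is $N_m=t_m-t_{m-1}$.

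\begin{definition}
{\bf (Regular scan)}. A scan is regular if there is $\kappa$ with $t_m\le\kappa m$ for all $m$.
\end{definition}

Cyclic scans are regular, and so are concatenations of arbitrary permutations. Suppose the $i_k$ are independent and identically distributed, with every block having positive probability. Then the $N_m$ are independent and identically distributed with finite mean. By the law of large numbers such a {\it random scan} is almost surely regular.

Discarding the first sweep preserves regularity. We therefore assume from now on that (\ref{M}) holds for all $i$ and all $k\ge0$.

\subsection{Norm bounds}
Let $\HH=\prod_iL^2(\lambda_i)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The same symbols are used on each factor. For $i=i_k$, let $\alpha_k$ be the angle between the unit vectors $(p_i^{k-1})^{1/2}$ and $(p_i^{k})^{1/2}$. Their squared distance is $2(1-\cos\alpha_k)$. Combining (\ref{three}) and (\ref{M}) with the standard inequality $K(q\|q')\ge\|\sqrt q-\sqrt{q'}\|^2$, we get
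\begin{equation}\label{bounds}
\frac{1}{4M}\|p^k-p^{k-1}\|^2\le 2(1-\cos\alpha_k)\le F(p^{k-1})-F(p^k).
\end{equation}

\subsection{Legendre duality}\label{s_dual}
Up to a sign in the argument, $\log Z_i$ is the conjugate of the entropy, and $P_i$ maps the dual variable to the primal one. We need a suitable space of dual variables. Define the weight
$$
w_i(x_i)=1+\|W(x_i,\cdot)\|_{L^2(\lambda_{-i})},\qquad w_i\in L^2(\lambda_i).
$$
Let $B$ be the Banach space of tuples $v=(v_1,\dots,v_n)$ with finite norm
$$
|v|_B=\max_i\,\operatorname{ess\,sup}\,|v_i|/w_i .
$$
The inclusion $\iota:B\to\HH$ is continuous. By the Cauchy--Schwarz inequality, $|u_i(p)|\le w_i\prod_{j\ne i}\|p_j\|$. Hence $u=(u_1,\dots,u_n)$ is a continuous polynomial map from $\HH$ to $B$, and it is Lipschitz on bounded sets.

Write $P(v)=(P_i(v_i))_i$. Whenever this defines an element of $\HH$, for instance when $v\in B$ is bounded below, put
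$$
G(v)=F(P(v)),\qquad R(v)=v-u(P(v)).
$$
The fixed points are the $P(v)$ with $v\ge0$ and $R(v)=0$.

For $k\ge t_1$, let $j(i,k)\le k$ be the last time at which block $i$ was updated. Since $u_i$ does not depend on the $i$-th factor,
\begin{equation}\label{vk}
p^k=P(v^k),\qquad\mbox{where } v_i^k=u_i(p^{j(i,k)}).
\end{equation}
The {\it dual sequence} $v^k$ is non-negative and bounded in $B$.

\begin{lemma}\label{compact}
Let $v^s$ be bounded in $B$ and uniformly bounded below, and suppose $R(v^s)\to h$ in $B$. Then along a subsequence $v^s\to v$ in $B$ and $P(v^s)\to P(v)$ in $\HH$, where $R(v)=h$.
\end{lemma}

\begin{proof}
By Jensen's inequality $Z_i(v_i^s)\ge\exp(-\int v^s_i\,d\lambda_i)$, so the densities $q^s=P(v^s)$ are uniformly bounded. Pass to a subsequence with $q^s\to q$ weakly in $\HH$. Then $\prod_{j\ne i}q_j^s\to\prod_{j\ne i}q_j$ weakly in $L^2(\lambda_{-i})$, as one sees by testing with product functions, whose span is dense. Since $W(x_i,\cdot)\in L^2(\lambda_{-i})$ for almost every $x_i$, we get $u(q^s)\to u(q)$ almost everywhere. Therefore $v^s\to v:=u(q)+h$ almost everywhere. Dominated convergence gives $q^s\to P(v)$ strongly in $\HH$, so $q=P(v)$ and $R(v)=h$. Finally, by continuity of $u$, we have $v^s=u(q^s)+R(v^s)\to v$ in $B$.
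\end{proof}

\subsection{Interiority}
The next notion plays the role that interiority has in \cite{Noll}.

\begin{definition}
{\bf (Interior point)}. A point $v\in B$ is interior if it is bounded below and $\int e^{\epsilon w_i-v_i}d\lambda_i<\infty$ for some $\epsilon>0$ and all $i$. A fixed point $p^*$ is interior if $u(p^*)$ is interior.
\end{definition}

\begin{lemma}\label{analytic}
Near an interior point $v^*$, the maps $\log Z_i$, $P$, $R$ and $G$ are defined and real analytic, with $P$ taking values in $\HH$ and $R$ in $B$. On a neighborhood of $v^*$ we have
\begin{equation}\label{grad}
|G'(v)h|\le C\,|R(v)|_B\,|h|_B\qquad\mbox{for all }h\in B.
\end{equation}
\end{lemma}

\begin{proof}
Since $e^{-v^*_i}$ is bounded, $e^{\epsilon w_i/2-v^*_i}\in L^2(\lambda_i)$. For $h^1,\dots,h^m$ in the unit ball of $B$,
$$
\frac1{m!}\big\|h^1_i\cdots h^m_i\,e^{-v_i^*}\big\|\le\frac1{m!}\big\|w_i^me^{-v_i^*}\big\|\le(2/\epsilon)^m\big\|e^{\epsilon w_i/2-v_i^*}\big\| .
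$$
So the exponential series shows that $h\mapsto e^{-v_i^*-h_i}\in L^2(\lambda_i)$ is analytic for $|h|_B<\epsilon/2$. Hence $\log Z_i$, $P$ and $R$ are analytic. The same holds for $G$, because
$$
G(v)=-\langle v,P(v)\rangle-\sum_i\log Z_i(v_i)+\int W\prod_iP_i(v_i)\,d\lambda .
$$
The derivative of $\sum_i\log Z_i(v_i)$ in direction $h$ is $-\langle h,P(v)\rangle$. The derivative of the last integral is $\langle u(P(v)),P'(v)h\rangle$. Therefore $G'(v)h=-\langle R(v),P'(v)h\rangle$, and (\ref{grad}) follows from local boundedness of $P'$.
\end{proof}

\subsection{\L ojasiewicz inequality}
We use the following classical result \cite{Loj}. If $g$ is real analytic near $0\in\mathbb R^d$, then there are $\theta\in[\frac12,1)$ and $C$ such that, near $0$,
\begin{equation}\label{loj}
|g(y)-g(0)|^\theta\le C\|\nabla g(y)\| .
\end{equation}
We also use the inverse function theorem for analytic maps between Banach spaces \cite[Ch.~4]{BT}.

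\section{Angle condition}\label{s_angle}
We first transfer (\ref{loj}) to $G$, and then express the result through the angles $\alpha_k$.

Let $v^*$ be interior and $p^*=P(v^*)$. Then $P'(v^*)=\Gamma\iota$, where
$$
(\Gamma h)_i=-p_i^*\big(h_i-\langle h_i,p_i^*\rangle\big).
$$
The operator $\Gamma$ is bounded on $\HH$, because $p^*$ is bounded. Hence
$$
R'(v^*)=I-A,\qquad A=u'(p^*)\,\Gamma\,\iota .
$$
We call $p^*$ {\it non-degenerate} if the equation $\delta=\Gamma u'(p^*)\delta$ has no solution $\delta\neq0$ in $\HH$. For a fixed point this is the linearized fixed point equation. The substitutions $\delta=\Gamma h$ and $h=u'(p^*)\delta$ show that non-degeneracy is equivalent to injectivity of $I-A$.

\begin{lemma}\label{fredholm}
At an interior point, $R'(v^*)$ is a Fredholm operator of index zero on $B$.
\end{lemma}

\begin{proof}
The operator $\iota u'(p^*)$ on $\HH$ is a matrix of integral operators. Its diagonal is zero, and its $(i,j)$ entry has the kernel $\int W\prod_{l\ne i,j}p_l^*\,d\lambda_l$, which lies in $L^2(\lambda_i\otimes\lambda_j)$. So it is compact, and therefore
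$$
A^2=u'(p^*)\,\Gamma\,\big(\iota u'(p^*)\big)\,\Gamma\,\iota
$$
is compact on $B$. The commuting operators $I-tA$ and $I+tA$ have the product $I-t^2A^2$. Hence $I-tA$ is Fredholm for all $t\in[0,1]$, and its index is that of $I$.
\end{proof}

\begin{proposition}\label{LS}
Let $p^*$ be an interior fixed point and $v^*=u(p^*)$. There are $\theta\in[\frac12,1)$ and $C$ such that
\begin{equation}\label{ls}
|G(v)-G(v^*)|^\theta\le C\,|R(v)|_B
\end{equation}
on a neighborhood of $v^*$ in $B$. If $p^*$ is non-degenerate, one can take $\theta=\frac12$.
\end{proposition}

\begin{proof}
1) By Lemma \ref{fredholm} there is an operator $S$ on $B$, with finite dimensional range $Y$, such that $R'(v^*)+S$ is invertible. In the non-degenerate case take $S=0$. The map $\Phi(v)=R(v)+S(v-v^*)$ vanishes at $v^*$ and has an analytic local inverse $\Psi$, which is Lipschitz near $0$. The restriction $g$ of $G\circ\Psi$ to $Y$ is analytic near $0$, and $g(0)=G(v^*)$.

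2) For $v$ near $v^*$ put $y=S(v-v^*)$ and $\bar v=\Psi(y)$. Then
$$
|v-\bar v|_B\le C|\Phi(v)-y|_B=C|R(v)|_B .
$$
Since $R$ is Lipschitz near $v^*$, it follows that $|R|_B\le C|R(v)|_B$ on the segment from $v$ to $\bar v$. Now (\ref{grad}) gives
$$
|G(v)-g(y)|\le C|R(v)|_B^2,\qquad\|\nabla g(y)\|\le C|R(v)|_B .
$$
If $S=0$, the first estimate is the claim. Otherwise apply (\ref{loj}) to $g$. We obtain
$$
|G(v)-G(v^*)|\le C|R(v)|_B^2+C|R(v)|_B^{1/\theta},
$$
which implies (\ref{ls}) because $1/\theta\le2$.
\end{proof}

\begin{definition}
{\bf (Angle condition)}. Put $e_m=F(p^{t_m})-F^*$. A CAVI sequence satisfies the angle condition with exponent $\theta\in[\frac12,1)$ if there is $\gamma>0$ such that
\begin{equation}\label{angle}
N_m\sum_{t_{m-1}<k\le t_m}(1-\cos\alpha_k)\ge\gamma\,e_m^{2\theta}\qquad\mbox{for all }m\ge1 .
\end{equation}
\end{definition}

This is the analogue for sweeps of the condition in \cite{Noll} with shrinking function $s^{2\theta}$. It limits how small the angles of a sweep can be, given the energy which remains.

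\begin{proposition}\label{p_angle}
Suppose every block is visited infinitely often, and every fixed point in the closure of $\{p^k\}$ in $\HH$ is interior. Then the angle condition holds with some exponent.
\end{proposition}

\begin{proof}
1) Write $r_m=|R(v^{t_m})|_B$. By (\ref{vk}), the $i$-th component of $R(v^{t_m})$ is $u_i(p^{j})-u_i(p^{t_m})$, where $j=j(i,t_m)$ belongs to the $m$-th sweep. As $u$ is Lipschitz on bounded sets, (\ref{bounds}) gives
\begin{equation}\label{res}
r_m^2\le C\Big(\sum_{t_{m-1}<k\le t_m}\|p^k-p^{k-1}\|\Big)^2\le CN_m\sum_{t_{m-1}<k\le t_m}(1-\cos\alpha_k).
\end{equation}
It remains to find $\theta$ and $C$ such that $e_m^\theta\le Cr_m$ for all $m$.

2) Suppose there are none. Then for every integer $s\ge2$ there is $m_s$ with
\begin{equation}\label{contra}
e_{m_s}^{1-1/s}>s\,r_{m_s}.
\end{equation}
In particular $r_{m_s}\to0$. If one index $m$ occurred infinitely often, we would have $r_m=0$. Then $p^{t_m}$ would be a fixed point, so $e_m=0$, contrary to (\ref{contra}). Hence $m_s\to\infty$.

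By Lemma \ref{compact}, a subsequence of $v^{t_{m_s}}$ converges in $B$ to some $v^*\geq 0$ with $R(v^*)=0$, and $P(v^*)$ lies in the closure of $\{p^k\}$. So $v^*$ is interior, $G$ is continuous at $v^*$, and $G(v^*)=F^*$. Let $\theta$ be the exponent in (\ref{ls}) at $v^*$. For large $s$ in the subsequence, $e_{m_s}\le1$ and
$$
e_{m_s}^{1-1/s}\le e_{m_s}^\theta\le Cr_{m_s}.
$$
This contradicts (\ref{contra}).
\end{proof}

\section{Convergence}\label{s_conv}
The lengths of the sweeps need not be bounded. For that reason we first estimate the values, in the spirit of \cite{AB}, and then recover the length of the sequence by dyadic summation.

\begin{theorem}\label{global}
{\bf (Global convergence)}. Let $p^k$ be a CAVI sequence with a regular scan, and suppose every fixed point in its closure is interior. Then $\sum_k\|p^k-p^{k-1}\|<\infty$, and $p^k$ converges in $\HH$, hence in total variation, to a fixed point.
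\end{theorem}

\begin{proof}
1) By Proposition \ref{p_angle} the angle condition holds with some $\theta$. Call the $j$-th sweep {\it short} if $N_j\le2\kappa$. Since $t_m\le\kappa m$, at least half of the first $m$ sweeps are short. For a short sweep, (\ref{angle}) and (\ref{bounds}) give
\begin{equation}\label{short}
\gamma\,e_j^{2\theta}\le\kappa\,(e_{j-1}-e_j).
\end{equation}

2) Fix $m$ with $e_m>0$. Put $\eta_l=2^{-l}e_0$ for $l\geq0$, and let $J_l$ be the set of short sweeps $j\le m$ with $\eta_{l+1}<e_j\le\eta_l$. Every $j\in J_l$ except the smallest has $e_{j-1}\le\eta_l$. Summing (\ref{short}) over these $j$ gives $(\#J_l-1)\gamma\,\eta_{l+1}^{2\theta}\le\kappa\eta_l$. As $\eta_l\le e_0$, this implies $\#J_l\le C\eta_l^{1-2\theta}$. The set $J_l$ is empty when $\eta_l<e_m$. Summation over $l$ therefore yields
$$
m\le Ce_m^{1-2\theta}\quad\mbox{if }\theta>\tfrac12,\qquad m\le C\big(1+\log(e_0/e_m)\big)\quad\mbox{if }\theta=\tfrac12 .
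$$
Since $F(p^k)-F^*\le e_{\lfloor k/\kappa\rfloor}$, we conclude that
\begin{equation}\label{values}
F(p^k)-F^*=
\begin{cases}
O(k^{-1/(2\theta-1)})&\mbox{if }\theta>\frac12,\\
O(e^{-ck})\mbox{ for some }c>0&\mbox{if }\theta=\frac12.
\end{cases}
\end{equation}

3) By (\ref{bounds}) and the Cauchy--Schwarz inequality,
$$
\sum_{j=k+1}^{2k}\|p^j-p^{j-1}\|\le\big(4Mk\,(F(p^k)-F^*)\big)^{1/2}.
$$
For $\theta>\frac12$ the right hand side is $O(k^{-\rho})$, where $\rho=\frac{1-\theta}{2\theta-1}>0$. Applying this with $k,2k,4k,\dots$ and adding, we get
\begin{equation}\label{tail}
\sum_{j>k}\|p^j-p^{j-1}\|=O(k^{-\rho}).
\end{equation}
For $\theta=\frac12$ the same sum decays exponentially. In both cases $p^k$ converges to some $p^*$ in $\HH$.

4) Since $j(i,k)\to\infty$, formula (\ref{vk}) shows that $v^k\to u(p^*)$ in $B$. Dominated convergence gives $p^*=P(u(p^*))$, so $p^*$ is a fixed point.
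\end{proof}

\begin{remark}
The limit need not be a local minimizer of $F$, since the sequence may start at a saddle point. The theorem also applies to starting points of infinite free energy, such as point masses, provided the first sweep is defined. That sweep produces bounded densities, for which $F$ is finite.
\end{remark}

\section{Speed of convergence}\label{s_speed}

\begin{corollary}\label{speed}
In the situation of Theorem {\rm\ref{global}}, let $p^*$ be the limit and let $\theta$ be an exponent for which {\rm(\ref{ls})} holds at $p^*$. If $\theta>\frac12$, then with $\rho=\frac{1-\theta}{2\theta-1}$ and for large $k$,
$$
\|p^k-p^*\|\le Ck^{-\rho},\qquad|\log p_i^k-\log p_i^*|\le Ck^{-\rho}w_i,\qquad K(p_i^k\|p_i^*)+K(p_i^*\|p_i^k)\le Ck^{-2\rho}.
$$
If $\theta=\frac12$, in particular if $p^*$ is non-degenerate, these estimates hold with $e^{-ck}$ in place of $k^{-\rho}$, for some $c>0$.
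\end{corollary}

\begin{proof}
We know that $v^k\to v^*=u(p^*)$. Hence (\ref{ls}) gives $e_m^\theta\le Cr_m$ for large $m$. After increasing $C$ this holds for all $m$, because $r_m=0$ implies $e_m=0$. By (\ref{res}) the angle condition holds with exponent $\theta$, and (\ref{tail}) is the first estimate.

At least $m=\lfloor k/\kappa\rfloor$ sweeps are complete at time $k$, so $j(i,k)>t_{m-1}\ge m-1$. Hence $|v^k-v^*|_B=O(k^{-\rho})$. As $\log Z_i$ is Lipschitz near $v^*$, the second estimate follows. The third follows from the first two, since its left hand side equals $\langle p_i^k-p_i^*,\log p_i^k-\log p_i^*\rangle$. The case $\theta=\frac12$ is identical.
\end{proof}

Example \ref{slow} shows that no positive $\rho$ is valid for all targets.

\section{Sufficient conditions for interiority}\label{s_suff}
We now replace the hypothesis on the fixed points by one on $W$. A function $a\ge0$ on $X_i$ {\it has an exponential moment} if $\int e^{\epsilon a}d\lambda_i<\infty$ for some $\epsilon>0$.

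\begin{definition}
{\bf (Admissibility)}. A function $W\ge0$ is admissible if $W\in L^2(\lambda)$ and, for every $i$, inequality (\ref{adm}) holds with a constant $C$ and a function $a_i$ having an exponential moment.
\end{definition}

\begin{proposition}\label{interior}
If $W$ is admissible, then every fixed point is interior.
\end{proposition}

\begin{proof}
Let $p^*$ be a fixed point and $v^*=u(p^*)\in B$. Fix $i$, and let $C_0>0$ be a constant for (\ref{adm}). Since $v^*$ is finite almost everywhere, the density $\nu=\prod_{j\ne i}p_j^*$ is positive almost everywhere. Choose $\delta>0$ with $\lambda_{-i}\{\nu<\delta\}\le(2C_0)^{-2}$. For $g=W(x_i,\cdot)\geq0$, splitting the integral according to the size of $\nu$ gives
$$
\|g\|_{L^1}\le\frac1\delta\int g\nu\,d\lambda_{-i}+\frac{\|g\|_{L^2}}{2C_0}=\frac{v_i^*(x_i)}{\delta}+\frac{\|g\|_{L^2}}{2C_0}.
$$
Insert this in (\ref{adm}) and absorb the last term on the left. The result is
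$$
w_i\le1+2a_i+2C_0\delta^{-1}v_i^* .
$$
For $\epsilon\le\delta/(2C_0)$ we obtain $e^{\epsilon w_i-v_i^*}\le e^{\epsilon(1+2a_i)}$, which is integrable when $\epsilon$ is small.
\end{proof}

Together with Theorem \ref{global} and Corollary \ref{speed}, this proves our main result.

\begin{theorem}\label{main}
{\bf (Convergence of CAVI)}. Let $W$ be admissible. Then every CAVI sequence with a regular scan has finite length and converges in total variation to a fixed point, with speed $O(k^{-\rho})$ for some $\rho>0$. This holds in particular for cyclic scans, and almost surely for random scans.
\end{theorem}

For a random scan the limit and the exponent may depend on the realization. The following rules make admissibility easy to verify.

\begin{proposition}\label{rules}
A measurable function $W\ge0$ is admissible in each of the following cases.
\begin{itemize}
\item[(i)] $W(x)\le\prod_ia_i(x_i)$, where each $a_i$ has an exponential moment. This includes bounded $W$.
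\item[(ii)] $W$ is a finite sum of products $\prod_if_i(x_i)$ with $f_i\in L^2(\lambda_i)$ of arbitrary sign.
\item[(iii)] $W$ is a finite sum of admissible functions.
\item[(iv)] $cW'-C\le W\le C(W'+1)$, where $W'$ is admissible and $c>0$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), $W\in L^2(\lambda)$ and $\|W(x_i,\cdot)\|_{L^2}\le a_i(x_i)\prod_{j\ne i}\|a_j\|$. In case (ii), the functions $W(x_i,\cdot)$ lie in one finite dimensional subspace of $L^2(\lambda_{-i})$, on which the two norms in (\ref{adm}) are equivalent. For (iii), the $L^2$ norm is subadditive, the $L^1$ norm is additive on non-negative functions, and exponential moments are preserved by sums. For (iv), use $\|W(x_i,\cdot)\|_{L^2}\le C\|W'(x_i,\cdot)\|_{L^2}+C$ and $c\|W'(x_i,\cdot)\|_{L^1}\le\|W(x_i,\cdot)\|_{L^1}+C$.
\end{proof}

\section{Variational Bayes}\label{s_bayes}

\subsection{Densities on euclidean space}
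Here the reference measure is not given in advance, and we choose it to fit the target.

\begin{corollary}
Let $\Pi\propto e^{-V}dx$ on $\mathbb R^d$, with any partition of the coordinates into blocks. Suppose $V$ is measurable and
$$
cQ-C\le V\le C(Q+1),\qquad c>0,
$$
where either $Q(x)=|x|^s$ with $s>0$, or $Q\geq0$ is a polynomial tending to infinity as $|x|\to\infty$. Then the conclusion of Theorem {\rm\ref{main}} holds for every initial product measure of finite divergence from $\Pi$.
\end{corollary}

\begin{proof}
In the polynomial case, $r\mapsto\min_{|x|=r}Q(x)$ is semi-algebraic and tends to infinity, so it eventually exceeds $r^s$ for some $s>0$. In both cases there is therefore $\tau>0$ with $\tau\sum_i|x_i|^s\le\frac c2Q+C$. Take $\lambda_i\propto e^{-\tau|x_i|^s}dx_i$ and $W=V-\tau\sum_i|x_i|^s+C'$ with $C'$ large. Then $\frac c2Q\le W\le C(Q+1)$. The function $Q$ is admissible by Proposition \ref{rules} (i) or (ii), so $W$ is admissible by (iv).
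\end{proof}

\subsection{Bayesian models}
In the following models $\lambda$ is the prior, unless stated otherwise, and $W$ is the negative log-likelihood up to a constant.

{\it Neural networks.} Take independent Gaussian priors, activations of at most linear growth, and the squared or cross-entropy loss. Suppose each block of parameters lies within one layer. The outputs at the data are bounded by $C\prod_i(1+|x_i|)$, so $W\le C\prod_i(1+|x_i|^2)$ and rule (i) applies. The same rule covers logistic regression with Gaussian, Laplace, or corresponding spike-and-slab priors.

{\it Factorizations and Poisson regression.} For matrix or tensor factorization with Gaussian noise of known variance, $W$ is a polynomial. Rule (ii) applies to all product priors with finite moments of every order. It also applies to log-linear Poisson regression with independent Gaussian priors, since $e^{\langle b,x\rangle}$ is a product.

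{\it Latent Dirichlet allocation.} Give the labels the uniform measure and the probability vectors their Dirichlet priors. Then $W\geq0$ is a sum of products of label indicators and negative logarithms of probabilities, and rule (ii) applies.

{\it Gaussian mixtures.} With Dirichlet weights, normal--Wishart blocks $(\mu_c,\Lambda_c)$, and $N$ observations, the likelihood is unbounded. Give the labels the uniform measure, and multiply the prior of each $(\mu_c,\Lambda_c)$ by $(1+\det\Lambda_c)^{N/2}$. Relative to this product measure, normalized, the posterior has a bounded density, and rule (ii) applies again.

\subsection{Parallel updates}
Simultaneous updates can oscillate \cite{PPB}. For pair interactions, period two is the only possible limiting oscillation. The doubling argument below is classical for neural networks; compare \cite{MW}.

\begin{corollary}
Let $W=\sum_{i<j}W_{ij}(x_i,x_j)$, where each $W_{ij}$ is admissible on $X_i\times X_j$. Let $p^{k+1}=P(u(p^k))$ with bounded $p^0$. Then the sequences $p^{2k}$ and $p^{2k+1}$ both converge in total variation.
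\end{corollary}

\begin{proof}
Put $W_{ji}(x_j,x_i)=W_{ij}(x_i,x_j)$. The function $\widetilde W(x,y)=\sum_{i\ne j}W_{ij}(x_i,y_j)$ on $X\times X$ is admissible for the $2n$ blocks, by Proposition \ref{rules} (iii). Run CAVI for $\widetilde W$ from $(p^0,p^0)$, in the cyclic order $x_1,\dots,x_n,y_1,\dots,y_n$. After $k\geq 1$ sweeps the state is $(p^{2k-1},p^{2k})$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Generic targets}
Let $E=\prod_iL^\infty(\lambda_i)\subset B$, with the supremum norm. For $h\in E$ put $W_h=W+\sum_ih_i(x_i)$, plus a constant making it non-negative. Thus $h$ changes the prior by a bounded factor. If $W$ is admissible, so is $W_h$, and both give the same space $B$. The next proof adapts the argument of Smale \cite{Smale}.

\begin{theorem}\label{generic}
{\bf (Generic linear convergence)}. Let $W$ be admissible. For all $h$ in a dense $G_\delta$ subset of $E$, every CAVI sequence for $W_h$ with a regular scan converges with R-linear speed.
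\end{theorem}

\begin{proof}
1) Throughout, $u$ and $R$ refer to $W$. The fixed points for $W_h$ are the $P(v)$, where $v\in B$ is bounded below and $R(v)=h$. Such $v$ are interior by Proposition \ref{interior}, applied to $W_h$. Elements of the range of $\Gamma$ have factors of mean zero. On these, replacing $W$ by $W_h$ changes $u'$ only by constant functions, which $\Gamma$ annihilates. So the fixed point is non-degenerate for $W_h$ exactly when $R'(v)$ is invertible.

For $c\in\mathbb N$, let $\mathcal S(h,c)$ be the set of those $v$ which satisfy in addition $P(v)\le c$. Let $\mathcal O_c$ be the set of $h$ such that $R'$ is invertible on $\mathcal S(h,c)$. By Baire's theorem and Corollary \ref{speed}, it suffices to show that each $\mathcal O_c$ is open and dense.

2) Let $h^s\to h$ in $E$ and $v^s\in\mathcal S(h^s,c)$. The points $v^s=u(P(v^s))+h^s$ are bounded in $B$ and uniformly bounded below. By Lemma \ref{compact}, a subsequence converges to a point of $\mathcal S(h,c)$. Hence $\mathcal S(h,c)$ is compact, and each of its neighborhoods contains $\mathcal S(h',c)$ for all $h'$ near $h$. Invertibility being an open property, $\mathcal O_c$ is open.

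3) Let $v\in\mathcal S(h,c)$ and $R'(v)=I-A$. We claim that ${\rm range}(I-A)+E=B$. By truncation, every $f\in B$ splits as $f'+f''$, with $f'\in E$ and $\|f''\|$ arbitrarily small. Then
$$
f-Af''=f'+(I-A)f'',\qquad |Af''|_B\le C\|f''\| .
$$
So the sum of the two spaces is dense. It contains a closed subspace of finite codimension, hence is closed. This proves the claim.

4) By 3) and compactness, there is a finite dimensional space $Y\subset E$ such that, on a neighborhood of $\mathcal S(h,c)$, the operator $R'$ is Fredholm of index zero and ${\rm range}\,R'+Y=B$. On a smaller neighborhood $U$, the set $R^{-1}(h+Y)$ is a smooth manifold of dimension $\dim Y$ covered by finitely many charts. By Sard's theorem there are arbitrarily small $y\in Y$ for which $h+y$ is a regular value of the restriction of $R$ to this manifold. At every $v\in U$ with $R(v)=h+y$, the range of $R'(v)$ then contains $Y$. So $R'(v)$ is onto, hence invertible. By 2), $\mathcal S(h+y,c)\subset U$ for small $y$. Therefore $h+y\in\mathcal O_c$, and $\mathcal O_c$ is dense.
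\end{proof}

\section{Examples}\label{s_ex}
We show that neither the hypothesis on $W$ nor the one on the scan can be omitted. Both constructions use a pair of blocks with a circle of fixed points, along which weak fields push the iterates back and forth.

\subsection{A rotor}\label{s_rotor}
Let $X_1=X_2=\mathbb R/2\pi\mathbb Z$ with the uniform measure, and let
$$
W_0=\beta\big(1-\cos(x_1-x_2)\big),\qquad\mu_j=\int e^{\ii x_j}p_j\,d\lambda_j\in\mathbb C\quad(j=1,2).
$$
Under a density proportional to $\exp{\rm Re}(\bar\zeta e^{\ii x})$, the mean of $e^{\ii x}$ is $\chi(|\zeta|)\zeta/|\zeta|$, where $\chi$ increases continuously from $0$ to $1$. Fix $\beta$ with $\chi(\beta/2)\ge\frac12$.

Suppose further blocks contribute, up to constants, a term $-{\rm Re}(\bar he^{\ii x_1})$ to $u_1$ and nothing to $u_2$. Then step 1 uses $\zeta=\beta\mu_2+h$, and step 2 uses $\zeta=\beta\mu_1$. Let $\mathcal Q$ be the closed first quadrant, and assume
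$$
\mu_2\in\mathcal Q,\quad|\mu_2|\ge\tfrac12,\qquad h\in\mathcal Q,\quad|h|\le1 .
$$
Then $\beta|\mu_2|\le|\beta\mu_2+h|\le\beta+1$. So after steps 1 and 2, the new mean $\mu_2$ again lies in $\mathcal Q$ and has modulus at least $\frac12$. Its argument is $\varphi^+=\arg(\beta\mu_2+h)$. If $h\neq0$, this lies between the old argument $\varphi$ and $\psi=\arg h$, and the law of sines gives
\begin{equation}\label{rotor}
|\varphi^+-\varphi|\ge\frac{|h|}{\beta+1}\sin|\psi-\varphi| .
\end{equation}

\subsection{Failure of convergence}
We attach infinitely many switches to the rotor. Each pulls on it while resting near an unstable state, and releases it after falling into a stable one.

\begin{theorem}\label{counter}
There are four blocks, a function $W\ge0$ with $W\in L^q(\lambda)$ for all $q<2$, and a bounded $p^0$ with $F(p^0)<\infty$, such that for the cyclic scan the means $\int e^{\ii x_2}p_2^k\,d\lambda_2$ do not converge.
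\end{theorem}

\begin{proof}
1) {\it The target.} Blocks 1 and 2 form the rotor. Put $\epsilon_m=2^{-m^2}$ for $m\ge1$, and $\eta=10^{-3}$. Let $X_3$ be the countable set of finitely supported families $(y_m^+,y_m^-)_{m\geq1}$ of non-negative integers. Under $\lambda_3$ the $y_m^\pm$ are independent Poisson variables with means $15\epsilon_m$. Let $(X_4,\lambda_4)$ be a copy of this space, with coordinates $z_m^\pm$. Put $\omega_m=1$ for even $m$, $\omega_m=\ii$ for odd $m$, and $g_m(x_1)={\rm Re}(\bar\omega_me^{\ii x_1})$. Define $W=W_0+\sum_{m\ge1}W_m$, where
\begin{align*}
\epsilon_mW_m={}&y_m^+z_m^++y_m^-z_m^-+\eta\,(y_m^++y_m^-)(z_m^++z_m^-)\\
&+\eta\,g_m(x_1)(y_m^+-y_m^-)(z_m^+-z_m^-).
\end{align*}
Then $0\le W_m\le2\epsilon_m^{-1}(y_m^++y_m^-)(z_m^++z_m^-)$. For $1\le q<2$, a Poisson variable with mean $30\epsilon_m$ has $q$-th moment $O(\epsilon_m)$. Hence $\|W_m\|_{L^q}=O(\epsilon_m^{2/q-1})$, and $W\in L^q(\lambda)$.

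2) {\it The recursion.} Suppose that under $p_3$ and $p_4$ the coordinates are independent Poisson variables, with means $\epsilon_ms_m^\pm$ and $\epsilon_mr_m^\pm$ respectively, where $0<r_m^\pm,s_m^\pm\le15$. As $W$ is affine in $y$ and in $z$, this form is preserved. Put $\bar g_m=\int g_mp_1\,d\lambda_1\in[-1,1]$. Omitting the index $m$, step 3 reads
$$
s^\pm=15\exp\big(-r^\pm-\eta(1+\bar g)r^\pm-\eta(1-\bar g)r^\mp\big).
$$
The two terms with $\eta$ are non-negative, with sum at most $0.03$. Therefore
\begin{equation}\label{rs}
14.5\,e^{-r^\pm}\le s^\pm\le15\,e^{-r^\pm},\qquad\log(s^+/s^-)=-(1+2\eta\bar g)(r^+-r^-).
\end{equation}
Step 4 is the same with $r$ and $s$ exchanged. The field acting on the rotor is
$$
h=\eta\sum_m\epsilon_md_m\omega_m,\qquad d_m=(r_m^--r_m^+)(s_m^+-s_m^-).
$$

In the rest of the proof, an argument $k$ denotes the value after $k$ sweeps in the order $1,2,3,4$. We start with $p_1$ uniform, $p_2\propto e^{(\beta/2)\cos x_2}$, and
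$$
s_m^\pm(0)=15,\qquad r_m^-(0)=15,\qquad r_m^+(0)=\xi_m\in[1,4],
$$
where $\xi$ is chosen below. These densities are bounded, so $F(p^0)<\infty$. We have $d_m(0)=0$, and the second relation in (\ref{rs}), applied to step 4, gives $0\le d_m(k)\le225$. Thus $h(k)\in\mathcal Q$ and $|h(k)|\le1$, so Section \ref{s_rotor} applies to every sweep.

3) {\it Setting the switches.} For each $m$ and each sign, the first relation in (\ref{rs}) gives
\begin{equation}\label{impl}
\begin{array}{lll}
r(k)\le1&\Rightarrow\ s(k+1)\ge5.3&\Rightarrow\ r(k+1)<1,\\
r(k)\ge4&\Rightarrow\ s(k+1)\le0.28&\Rightarrow\ r(k+1)>10,\\
r(k)\ge10&\Rightarrow\ s(k+1)\le10^{-3}.&
\end{array}
\end{equation}
In particular $r_m^-(k)>10$ for all $k$.

Put $T_m=\epsilon_m^{-2}$ and $f_m(\xi)=r_m^+(T_m)-4$. The series for $h$ converges uniformly. By induction on $k$, all quantities above are therefore continuous functions of $\xi$ on the compact cube $[1,4]^{\mathbb N}$ with the product topology. By (\ref{impl}), $f_m(\xi)<0$ if $\xi_m=1$, and $f_m(\xi)>0$ if $\xi_m=4$.

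Consider the self-map of the cube whose $m$-th component is the point of $[1,4]$ nearest to $\xi_m-f_m(\xi)$. It has a fixed point $\xi$ by the Schauder--Tychonoff theorem. The signs just found exclude $\xi_m\in\{1,4\}$, so $f_m(\xi)=0$ for all $m$. We use this $\xi$. Since $r_m^+(T_m)=4$, (\ref{impl}) implies
$$
1<r_m^+(k)\le4\quad\mbox{for }k\le T_m,\qquad r_m^+(k)>10\quad\mbox{for }k>T_m .
$$

4) {\it The field.} For $1\le k\le T_m$ we have
$$
r_m^-(k)-r_m^+(k)\ge6,\qquad s_m^+(k)\ge14.5\,e^{-4}>0.26,\qquad s_m^-(k)\le10^{-3}.
$$
Hence $d_m(k)\ge1$. For $k>T_m$, both $s_m^\pm(k+1)$ are at most $10^{-3}$. Apply the inequality $|a-b|\le\max(a,b)|\log(a/b)|$ to steps 3 and 4, and use (\ref{rs}). This gives
$$
|r_m^+-r_m^-|(k+1)\le15\cdot10^{-3}\,(1.002)^2\,|r_m^+-r_m^-|(k)\le\tfrac12|r_m^+-r_m^-|(k).
$$
So $d_m(k)\le225\cdot2^{T_m+1-k}$ for $k>T_m$.

Now let $T_m/2\le k\le T_m$. The indices $l>m$ contribute $O(\epsilon_{m+1})=o(\epsilon_m)$ to $h(k)$. The indices $l<m$ contribute $O(2^{T_{m-1}-T_m/2})=o(\epsilon_m)$. Consequently, for large $m$ and all these $k$,
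$$
|h(k)|\ge\eta\epsilon_m/2,\qquad|\arg h(k)-\arg\omega_m|\le\pi/16 .
$$

5) {\it Oscillation.} Let $\varphi(k)=\arg\mu_2(k)\in[0,\pi/2]$. Take $m$ large and $T_m/2\le k<T_m$. As long as $|\varphi(k)-\arg\omega_m|>\pi/8$, estimate (\ref{rotor}) shows that the next sweep moves $\varphi$ towards $\arg\omega_m$ by at least $c\epsilon_m$, where $c>0$ is independent of $m$ and $k$. Since $\epsilon_mT_m\to\infty$, this cannot last throughout the interval. So each of the inequalities $\varphi(k)\le\pi/8$ and $\varphi(k)\ge3\pi/8$ holds infinitely often. As $|\mu_2(k)|\ge\frac12$, the means do not converge.
\end{proof}

\begin{remark}
The positive and negative results leave a gap. We do not know whether CAVI converges for every $W\ge0$ in $L^2(\lambda)$ when (\ref{adm}) fails. By Theorem \ref{global}, a counterexample with a regular scan would have to accumulate at a fixed point which is not interior.
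\end{remark}

\subsection{Irregular scans and slow convergence}

\begin{example}
Even for bounded $W$, it is not enough to visit every block infinitely often. Attach to the rotor three uniform signs $x_3,x_4,x_5\in\{\pm1\}$, and put
$$
W=W_0+\tfrac14\big(2-x_4(x_3\cos x_1+x_5\sin x_1)\big).
$$
Let $m_3,m_4,m_5$ be the means of the signs, and write $\mu_1=a+\ii b$. The field is $h=\frac14m_4(m_3+\ii m_5)$, and steps 3, 4, 5 read
$$
m_3\leftarrow\tanh\frac{am_4}4,\qquad m_4\leftarrow\tanh\frac{am_3+bm_5}4,\qquad m_5\leftarrow\tanh\frac{bm_4}4 .
$$
Start with $\mu_2$ as in Section \ref{s_rotor}, and with $a,b,m_3,m_4,m_5$ positive. These five numbers stay positive.

The pair of steps $4,3$ replaces $m_3$ by a number at most $(m_3+m_5)/16$. Repeat this pair until $m_3\le m_5/10$. Then repeat the pair $1,2$ until $\varphi\ge3\pi/8$, which happens by (\ref{rotor}). Next repeat $4,5$ until $m_5\le m_3/10$, and then $1,2$ until $\varphi\le\pi/8$. Perform each of these four pairs at least once, and continue in the same way. Every block is visited infinitely often, and $\mu_2$ does not converge.
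\end{example}

\begin{example}\label{slow}
The exponent $\rho$ can be arbitrarily small, already for two finite blocks. We use the measures known from multicritical Curie--Weiss models \cite{EN}. Let $\lambda_1=\lambda_2$ be the Gauss--Hermite quadrature rule with $r\ge2$ nodes for the standard normal law, and let $W=C-x_1x_2$. Each step replaces the mean of one block by $\Lambda'(m)$, where $m$ is the mean of the other block and $\Lambda$ is the cumulant generating function of $\lambda_1$.

The moments of $\lambda_1$ are Gaussian up to order $2r-1$, and the moment of order $2r$ is smaller than the Gaussian one by $r!$. Hence
$$
\Lambda'(m)=m-\frac{r!}{(2r-1)!}\,m^{2r-1}+O(m^{2r+1}).
$$
From a small positive start, the means tend to zero at the exact order $k^{-1/(2r-2)}$. The total variation distance to the limit has the same order.
\end{example}

\begin{thebibliography}{99}

\bibitem{AL} M. Arnese, D. Lacker. Convergence of coordinate ascent variational inference for log-concave measures via optimal transport. arXiv:2404.08792.

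\bibitem{AB} H. Attouch, J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. Math. Program. 116 (2009), 5--16.

\bibitem{BHFF} P. Baqu\'e, J.-H. Hours, F. Fleuret, P. Fua. A provably convergent alternating minimization method for mean field inference. arXiv:1502.05832.

\bibitem{BPY} A. Bhattacharya, D. Pati, Y. Yang. On the convergence of coordinate ascent variational inference. arXiv:2306.01122.

\bibitem{BKM} D. M. Blei, A. Kucukelbir, J. D. McAuliffe. Variational inference: a review for statisticians. J. Amer. Statist. Assoc. 112 (2017), 859--877.

\bibitem{BT} B. Buffoni, J. Toland. Analytic Theory of Global Bifurcation. Princeton University Press, 2003.

\bibitem{CCP} R. Caprio, A. Corenflos, S. Power. Wasserstein contraction of coordinate ascent variational inference. arXiv:2605.30253.

\bibitem{Chill} R. Chill. On the \L ojasiewicz--Simon gradient inequality. J. Funct. Anal. 201 (2003), 572--601.

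\bibitem{Cs} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. Ann. Probab. 3 (1975), 146--158.

\bibitem{EN} R. S. Ellis, C. M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. Z. Wahrsch. Verw. Gebiete 44 (1978), 117--139.

\bibitem{FIP} E. Feireisl, F. Issard-Roch, H. Petzeltov\'a. A non-smooth version of the \L ojasiewicz--Simon theorem with applications to non-local phase-field systems. J. Differential Equations 199 (2004), 1--21.

\bibitem{GG} H. Gajewski, J. A. Griepentrog. A descent method for the free energy of multicomponent systems. Discrete Contin. Dyn. Syst. 15 (2006), 505--528.

\bibitem{LZ} H. Lavenant, G. Zanella. Convergence rate of random scan coordinate ascent variational inference under log-concavity. SIAM J. Optim. 34 (2024).

\bibitem{Loj} S. \L ojasiewicz. Ensembles semi-analytiques. IHES notes, 1965.

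\bibitem{MW} C. M. Marcus, R. M. Westervelt. Dynamics of iterated-map neural networks. Phys. Rev. A 40 (1989), 501--504.

\bibitem{Noll} D. Noll. Alternating Bregman projections and convergence of the EM algorithm. arXiv preprint, July 2025.

\bibitem{Pati} D. Pati. Stability of sequential and parallel coordinate ascent variational inference. arXiv:2603.20929.

\bibitem{PPB} S. Plummer, D. Pati, A. Bhattacharya. Dynamics of coordinate ascent variational inference: a case study in 2D Ising models. Entropy 22 (2020), 1263.

\bibitem{Simon} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. Ann. of Math. 118 (1983), 525--571.

\bibitem{Smale} S. Smale. An infinite dimensional version of Sard's theorem. Amer. J. Math. 87 (1965), 861--866.

\bibitem{WT} B. Wang, D. M. Titterington. Convergence properties of a general algorithm for calculating variational Bayesian estimates for a normal mixture model. Bayesian Anal. 1 (2006), 625--650.

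\bibitem{XY} Y. Xu, W. Yin. A block coordinate descent method for regularized multiconvex optimization with applications to nonnegative tensor factorization and completion. SIAM J. Imaging Sci. 6 (2013), 1758--1789.

\bibitem{ZZ} A. Y. Zhang, H. H. Zhou. Theoretical and computational guarantees of mean field variational inference for community detection. Ann. Statist. 48 (2020), 2575--2598.

\end{thebibliography}

\end{document}
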